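\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Route to the Structure of\\ Random 312-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madras and Pehlivan found the asymptotic probability that a uniformly random $312$-avoiding permutation of $1,\ldots,N$ passes through one or two given points far below the diagonal. We prove their formulas by one short comparison with a product of Catalan numbers. No Riemann sum or Gaussian approximation of the summands is involved. The same proof covers any fixed number of points and gives a smaller error term. We also give short proofs of their exact formulas and of their random walk limit at the lower right corner.
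\end{abstract}

\section{Introduction}

A permutation $\sigma=\sigma_1\ldots\sigma_N$ of $1,\ldots,N$ is \emph{$312$-avoiding} if there are no indices $p<q<r$ with $\sigma_q<\sigma_r<\sigma_p$. For instance, $32541$ is $312$-avoiding, while $35241$ is not, because of the subsequence $524$. We write $S_N(312)$ for the set of these permutations and $P_N$ for the uniform distribution on it. The \emph{graph} of $\sigma$ is the set of points $(i,\sigma_i)$. The members of $S_N(312)$ are the orders in which $1,\ldots,N$ can leave a stack \cite{knuth}, and their number is the Catalan number $C_N=\frac1{N+1}\binom{2N}{N}$.

Atapour and Madras \cite{AM} proved that points of the graph far above the diagonal are exponentially unlikely, and that points far below it are not. Madras and Pehlivan \cite{MP} then showed that one prescribed point far below the diagonal has probability of order $N^{-3/2}$, and that two compatible points have probability of order $N^{-3}$, with explicit constants. They also showed that near the lower right corner the graph converges to the range of a random walk. Miner and Pak \cite{miner} obtained the one-point results independently, along with several other regimes. Both papers derive the asymptotics by writing the probability as a sum of products of binomial coefficients and approximating the terms. In \cite{MP} the sums become one- and two-dimensional Gaussian integrals, and the three configurations (one point, two decreasing points, two increasing points) are treated separately.

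Later work brought in limit theorems for paths and trees. Hoffman, Rizzolo and Slivken \cite{HRS} related the fluctuations near the diagonal to Brownian excursion. Pinsky \cite{pinsky} and Park and Rizzolo \cite{PR} found the limit of the first few entries. These results do not give the probability of a prescribed point far from the diagonal, and we know of no treatment of the two-point formulas other than that of \cite{MP}.

The idea of the present proof is as follows. Record the pushes and pops of the stack as a Dyck path. Then $\sigma_i=j$ means that, for some $h$, the steps numbered $2j-1-h$ and $2i+h$ are matched at height $h$. If these two step numbers did not depend on $h$, the sum over $h$ would be exactly a product of two Catalan numbers. So we remove the dependence, replacing $h$ in the step numbers by its remainder modulo $2$. This changes three lengths of order $N$ by roughly $\sqrt N$, and a single inequality for simple random walk shows that the effect is negligible. Nothing changes when there are $k$ points instead of one.

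The ingredients are known. The encoding is Knuth's \cite{knuth}; it is developed in terms of matched steps by Elizalde and Pak \cite{EP}, and in terms of their heights in \cite{HRS}. The Catalan product for prescribed matched pairs appears in Kroes and Spiro \cite[Section 3]{KS}. The integral formula (\ref{eq.fourier}) is a classical eigenfunction expansion (see \cite{kac} for the method). Our argument at the corner iterates a Catalan decomposition, as Pinsky \cite{pinsky} does for the initial entries, and it is an elementary form of the spine description used in \cite{PR}. What we have not found elsewhere is the comparison in Section \ref{sec-asymp} and the resulting formula for $k$ points. From the literature we use only the reflection principle, standard facts about $C_N$, and Hoeffding's inequality.

Section 2 states the results and matches them with those of \cite{MP}. Section 3 sets up the encoding and proves the random walk inequality. Section 4 derives the exact formulas. Section 5 proves the main theorem, using only Section 3. Section 6 deals with the corner.

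\section{Main Results}

Theorem numbers quoted from \cite{MP} are those of the arXiv version. We begin with the exact counts.

\begin{defi}
For points with $1\le j_l<i_l\le N$, let $A_N(i_1,j_1;\ldots;i_k,j_k)$ be the number of $\sigma\in S_N(312)$ such that $\sigma_{i_l}=j_l$ for $l=1,\ldots,k$. Define the ballot numbers
\[
 B(u,h)\;=\;\frac{h+1}{u+1}\binom{2u-h}{u}\quad\hbox{for }0\le h\le u,
 \qquad B(u,h)=0\quad\hbox{for }h>u .
\]
\end{defi}

\begin{thm}\label{thm-exact}
(a) We have
\[
 A_N(i,j)\;=\;\sum_{h\ge0}B(j-1,h)\,B(N-i,h)\,C_{i-j+h}.
\]
(b) Let $k\ge2$ and $j_k<\cdots<j_1<i_1<\cdots<i_k$. Write $j=j_k$ and $i=i_k$. Then
\begin{align*}
 A_N(i_1,j_1;\ldots;i_k,j_k)\;=\;&\sum_{h\ge0}B(j-1,h)\,B(N-i,h)\,\times\\
 &A_{i-j+h}(i_1{-}j{+}h{+}1,\,j_1{-}j;\;\ldots;\;i_{k-1}{-}j{+}h{+}1,\,j_{k-1}{-}j).
\end{align*}
(c) Let $i_1<i_2$ and $j_1<j_2$, and put $u=j_2-i_1-1$. If $u<0$, then $A_N(i_1,j_1;i_2,j_2)=0$. Otherwise
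\begin{align*}
 A_N(i_1,j_1;i_2,j_2)\;=\;\sum_{g,h=0}^{u}\;&B(j_1-1,g)\,B(N-i_2,h)\,C_{i_1-j_1+g}\,C_{i_2-j_2+h}\,\times\\
 &\left[\binom{2u-g-h}{u-g}-\binom{2u-g-h}{u+1}\right].
\end{align*}
\end{thm}

These are Theorems 2.3, 2.8 and 2.10 of \cite{MP}. There the positions are written $N-t_l$, and the summation variables are $j-h$ in (a) and (b), and $j_1-g$, $j_2-h$ in (c). Substituting (a) into (b) gives their double sum for $k=2$.

To state the main theorem, we attach to the point $(i,j)$ the real interval $[j,i]$. Two intervals \emph{cross} if they intersect and neither contains the other.

\begin{thm}\label{thm-main}
Fix $k\ge1$ and $\epsilon>0$. Suppose that $0<j_l<i_l<N$ for $l=1,\ldots,k$, and that any two of the $2k+2$ integers $0,N,i_1,j_1,\ldots,i_k,j_k$ differ by at least $\epsilon N$. Let $I_0=[0,N]$ and $I_l=[j_l,i_l]$.

\smallskip\noindent
(a) If two of the intervals cross, then $P_N(\sigma_{i_1}=j_1,\ldots,\sigma_{i_k}=j_k)=0$.

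\smallskip\noindent
(b) Otherwise, for $l=0,\ldots,k$, let $d_l$ be the length of what remains of $I_l$ after removing the intervals $I_m$ properly contained in it. Then
\[
 P_N(\sigma_{i_1}=j_1,\ldots,\sigma_{i_k}=j_k)\;=\;
 \frac{1}{(2\sqrt\pi)^{k}}\left(\frac{N}{d_0d_1\cdots d_k}\right)^{3/2}
 \left(1+O\left(\frac{(\log N)^{3k+1}}{\sqrt N}\right)\right),
\]
where the implied constant depends only on $k$ and $\epsilon$.
\end{thm}

The cases $k=1$ and $k=2$ read as follows.

\begin{cor}\label{cor-main}
Keep the hypotheses of Theorem \ref{thm-main}, and let $\Delta_l=(i_l-j_l)/N$. Up to a factor $1+O(N^{-1/2}(\log N)^7)$, the probability in that theorem equals
\begin{align*}
 &\frac{N^{-3/2}}{2\sqrt\pi\,[\Delta_1(1-\Delta_1)]^{3/2}} &&\hbox{if }k=1,\\
 &\frac{N^{-3}}{4\pi\,[\Delta_1(\Delta_2-\Delta_1)(1-\Delta_2)]^{3/2}} &&\hbox{if $k=2$ and }j_2<j_1<i_1<i_2,\\
 &\frac{N^{-3}}{4\pi\,[\Delta_1\Delta_2(1-\Delta_1-\Delta_2)]^{3/2}} &&\hbox{if $k=2$ and }j_1<i_1<j_2<i_2.
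\end{align*}
\end{cor}

\begin{rem}
Corollary \ref{cor-main} contains Theorems 2.7, 2.9 and 2.11 of \cite{MP}, which have the same range of uniformity and the larger error $O(N^{3\theta-1/2})$ for any fixed $\theta\in(0,1/6)$. Subtracting the product of the one-point formulas gives the covariances in Corollary 2.13 of \cite{MP}. They are negative for crossing intervals. They are positive in the other two cases, because $\Delta_2-\Delta_1<\Delta_2(1-\Delta_1)$ and $1-\Delta_1-\Delta_2<(1-\Delta_1)(1-\Delta_2)$.
\end{rem}

Our last statement describes the graph as seen from its lower right corner.

\begin{defi}
Let $Q=\{(-a,b):a,b=1,2,\ldots\}$. For $\sigma\in S_N(312)$, let $G(\sigma)\subset Q$ be the graph of $\sigma$ translated by $(-N-1,0)$. Define two functions on $Q$ by
\[
 \rho(-a,b)=\sum_{h\ge0}\frac{B(a-1,h)\,B(b-1,h)}{4^{a+b-1-h}},
 \qquad
 \mu(-a,b)=\frac{C_{a-1}C_{b-1}}{4^{a+b-1}} .
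\]
Since $\sum_{n\ge0}C_n4^{-n}=2$, the function $\mu$ is a probability distribution. Let $V_1,V_2,\ldots$ be the partial sums of independent vectors with distribution $\mu$, and let $W=\{V_1,V_2,\ldots\}$.
\end{defi}

\begin{thm}\label{thm-corner}
(a) Fix $q_1,\ldots,q_k\in Q$ and put $v_m=q_1+\cdots+q_m$. Then
\[
 P_N(v_1,\ldots,v_k\in G(\sigma))\;=\;\rho(q_1)\cdots\rho(q_k)\,(1+O(1/N)).
\]
(b) For each finite $\Lambda\subset Q$, the law of $G(\sigma)\cap\Lambda$ under $P_N$ converges to that of $W\cap\Lambda$. Both coordinates of $V_1$ have infinite mean.

\smallskip\noindent
(c) For each finite $\Lambda\subset Q$, the law under $P_N(\,\cdot\mid\sigma_i=j)$ of the set
\[
 \{q\in\Lambda:\ (i,j)+q\hbox{ lies in the graph of }\sigma\}
\]
converges to that of $W\cap\Lambda$ as $i-j\to\infty$, uniformly over $1\le j<i\le N$.
\end{thm}

This comprises Proposition 2.15 and Theorems 2.17, 2.19 and 2.20 of \cite{MP}.

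\section{Terminology and Useful Results}

\subsection{Permutations and Arches of Dyck Paths}

All paths have up steps $U=+1$ and down steps $D=-1$, and their steps are numbered $1,2,\ldots$ from the left. A \emph{Dyck path} of size $N$ is a nonnegative path of $2N$ steps from $0$ to $0$. In such a path, each up step from $h$ to $h+1$ is matched with the first later down step from $h+1$ to $h$. We call the pair an \emph{arch} of \emph{height} $h$. Any two arches are either nested or disjoint.

\begin{lem}[Knuth \cite{knuth}]\label{lem-bij}
Given a Dyck path of size $N$, set $\sigma_i=j$ whenever its $j$th up step and its $i$th down step form an arch. This defines a bijection onto $S_N(312)$.
\end{lem}

\begin{proof}
A nonempty Dyck path is uniquely of the form $U\alpha D\beta$, with Dyck paths $\alpha$ and $\beta$. Its permutation is $X1Y$, where $X$ and $Y$ are the permutations of $\alpha$ and $\beta$, shifted so that $1<X<Y$ entrywise. On the other hand, a permutation $X1Y$ avoids $312$ if and only if $X<Y$ entrywise and both $X$ and $Y$ avoid $312$. The lemma follows by induction on $N$.
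\end{proof}

From now on we identify permutations with their paths. By the reflection principle, the number of nonnegative $n$-step paths from $y\ge0$ to $z\ge0$, where $n\equiv y+z \pmod 2$, is
\begin{equation}\label{eq.reflect}
 \binom{n}{(n+z-y)/2}-\binom{n}{(n+y+z+2)/2}.
\end{equation}
In particular, $B(u,h)$ counts the nonnegative paths from $0$ to $h$ with $u$ up steps.

\begin{lem}\label{lem-arch}
Let $j<i$ and $h\ge0$. For a Dyck path $\sigma$ of size $N$, the following are equivalent:

\smallskip\noindent
(i) $\sigma_i=j$, and the corresponding arch has height $h$;

\noindent
(ii) the steps numbered $2j-1-h$ and $2i+h$ form an arch of height $h$.

\smallskip\noindent
These paths are exactly the words $\alpha U\tau D\beta$, where $\tau$ is any Dyck path of size $i-j+h$, and $\alpha$ and the reversal of $\beta$ are any of the paths counted by $B(j-1,h)$ and $B(N-i,h)$ respectively. The points of the graph of $\sigma$ strictly above and to the left of $(i,j)$ form the set $(i,j)+G(\tau)$.
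\end{lem}

\begin{proof}
An up step starting at level $h$ is the $j$th up step exactly when it is preceded by $j-1$ up steps and $j-1-h$ down steps, that is, when its number is $2j-1-h$. Likewise a down step ending at level $h$ is the $i$th down step exactly when its number is $2i+h$. This proves the equivalence. Cutting the path at these two steps gives the decomposition, with $\tau$ of size $M=i-j+h$.

A point $(i',j')$ of the graph has $i'<i$ and $j'>j$ exactly when its arch lies in $\tau$. The $p$th down step of $\tau$ is the $(i-M-1+p)$th down step of $\sigma$, and the $q$th up step of $\tau$ is the $(j+q)$th up step of $\sigma$. This gives the last assertion.
\end{proof}

\subsection{An Inequality for Simple Random Walk}

Let $K_n(y,z)$ be the probability that simple random walk started at $y$ is nonnegative at times $0,\ldots,n$ and is at $z$ at time $n$. It is zero if $y$ or $z$ is negative. We write $c(n)=C_n4^{-n}$, and recall from Stirling's formula that
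\begin{equation}\label{eq.stirling}
 c(n)\;=\;\pi^{-1/2}\,n^{-3/2}\,(1+O(1/n)).
\end{equation}

\begin{lem}\label{lem-walk}
For $n\ge1$ and $y,z\ge0$ we have, with absolute implied constants,
\[
 K_n(y,z)=O\left(\frac{(y+1)(z+1)}{n^{3/2}}\right),\qquad
 |K_{n+2}(y,z)-K_n(y,z)|=O\left(\frac{(y+1)(z+1)}{n^{5/2}}\right).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq.fourier}
 K_n(y,z)\;=\;\frac2\pi\int_0^\pi(\cos t)^n\,\sin((y+1)t)\,\sin((z+1)t)\,dt .
\end{equation}
Indeed, both sides agree for $n=0$, vanish for $y=-1$, and satisfy the recursion $2K_{n+1}(y,z)=K_n(y-1,z)+K_n(y+1,z)$ for $y\ge0$. Taking the difference $K_n-K_{n+2}$ inserts a factor $\sin^2t$ in the integral. Now use $|\sin mt|\le m\sin t$ on $[0,\pi]$, together with
\[
 \int_0^\pi|\cos t|^n\sin^pt\,dt\;\le\;2\int_0^\infty e^{-nt^2/2}\,t^p\,dt\;=\;O(n^{-(p+1)/2})
 \qquad(p=2,4).\qedhere
\]
\end{proof}

\section{Proofs of the Exact Results}

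\begin{proof}[Proof of Theorem \ref{thm-exact}]
Let $T$ be a finite subset of $Q$. By Lemma \ref{lem-arch}, the number of $\sigma\in S_N(312)$ whose graph contains both $(i,j)$ and the set $(i,j)+T$ is
\begin{equation}\label{eq.count}
 \sum_{h\ge0}B(j-1,h)\,B(N-i,h)\;\bigl|\{\tau\in S_{i-j+h}(312):T\subset G(\tau)\}\bigr| .
\end{equation}
Part (a) is the case $T=\emptyset$. Part (b) is the case $T=\{(i_l-i,\,j_l-j):l<k\}$.

In part (c), neither arch can lie inside the other, since $i_1<i_2$ and $j_1<j_2$. Hence the $i_1$th down step comes before the $j_2$th up step. The path is nonnegative, so this forces $i_1\le j_2-1$, that is, $u\ge0$. If the arches have heights $g$ and $h$, then the path has the form $\alpha\,U\tau D\,\gamma\,U\tau'D\,\beta$. As in Lemma \ref{lem-arch}, the numbers of choices for $\alpha,\tau,\tau',\beta$ are $B(j_1-1,g)$, $C_{i_1-j_1+g}$, $C_{i_2-j_2+h}$ and $B(N-i_2,h)$. The piece $\gamma$ is any nonnegative path from $g$ to $h$ with $u-g$ up steps and $u-h$ down steps, and (\ref{eq.reflect}) counts these.
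\end{proof}

\section{Asymptotics of Probabilities}\label{sec-asymp}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (a) is the case $u<0$ above: if $j_1<j_2<i_1<i_2$, then the two arches can be neither nested nor disjoint. We turn to part (b). Implied constants depend only on $k$ and $\epsilon$, and $N$ is large. Put $R=\sqrt N\log N$.

Run simple random walk from $0$ for $2N$ steps. For vectors $s,h\in\mathbb{Z}_{\ge0}^k$, let $F(s,h)$ be the probability that the walk is a Dyck path in which, for every $l$,
\[
 \hbox{the steps numbered }\ 2j_l-1-s_l\ \hbox{ and }\ 2i_l+s_l\ \hbox{ form an arch of height }h_l .
\]
By Lemma \ref{lem-arch},
\begin{equation}\label{eq.diag}
 c(N)\,P_N(\sigma_{i_1}=j_1,\ldots,\sigma_{i_k}=j_k)\;=\;\sum_hF(h,h).
\end{equation}
Let $\bar h\in\{0,1\}^k$ be $h$ reduced modulo $2$. We shall evaluate $\sum_hF(\bar h,h)$, and then show that it is close to (\ref{eq.diag}).

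Call the $2k$ prescribed steps \emph{marked}. For $s\in[0,R]^k$, their numbers are within $R+1$ of $2j_l$ and $2i_l$. So the marked arches are nested in the same way as the intervals $I_1,\ldots,I_k$, and they cut the unmarked steps into $2k+1$ \emph{runs}, each of length at least $\epsilon N$. Assign a run to \emph{region} $l$ if the innermost marked arch enclosing it is the $l$th, and to region $0$ if no marked arch encloses it.

\medskip\noindent
\emph{Step 1: Evaluating the modified sum.}
Fix $s\in\{0,1\}^k$. Each marked arch spans an even number of steps, namely $2(i_l-j_l+s_l+1)$. Hence region $l$ has $2m_l$ steps for an integer $m_l=d_l+O(1)$, and $m_0+\cdots+m_k=N-k$.

Suppose that the marked steps go in the required directions. The walk is then a Dyck path containing the marked arches if and only if the steps of each region, read from left to right, form a Dyck path. (Delete an innermost marked arch together with its interior, and use induction.) Therefore
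\[
 \sum_hF(s,h)\;=\;4^{-N}\prod_{l=0}^kC_{m_l}\;=\;4^{-k}\prod_{l=0}^kc(m_l).
\]
The walk is at level $h_l$ at time $2i_l+s_l$, so $F(s,h)=0$ unless $s=\bar h$. Summing over the $2^k$ choices of $s$, and using (\ref{eq.stirling}) and $d_l\ge\epsilon N$, we get
\begin{equation}\label{eq.frozen}
 \sum_hF(\bar h,h)\;=\;2^{-k}\prod_{l=0}^kc(d_l)\;(1+O(1/N)).
\end{equation}
This quantity is of exact order $N^{-3(k+1)/2}$.

\medskip\noindent
\emph{Step 2: Comparing the terms.}
Let $s,h\in[0,R]^k$. Define the \emph{floor} of region $l$ to be $h_l+1$ for $l\ge1$, and $0$ for $l=0$. The event defining $F(s,h)$ prescribes the marked steps and the levels at both ends of every run. Beyond this, it requires only that no run go below the floor of its region. By independence of the steps,
\[
 F(s,h)\;=\;4^{-k}\prod_{r=0}^{2k}K_{n_r(s)}(y_r,z_r),
\]
where $n_r(s)$ is the length of the $r$th run, and $y_r,z_r\le R$ are its initial and final levels measured from its floor. The lengths depend only on $s$, and the levels only on $h$. We may assume that all $y_r,z_r\ge0$, since otherwise $F(h,h)=F(\bar h,h)=0$.

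Of the $4k+2$ numbers $y_r,z_r$, at least $2k+2$ are zero: those at the two ends of the walk, and those at the upper ends of the marked steps. Hence $\prod_r(y_r+1)(z_r+1)\le(R+1)^{2k}$. Also, $n_r(h)-n_r(\bar h)$ is even and at most $2R$ in absolute value. By Lemma \ref{lem-walk}, the $r$th factor is $(y_r+1)(z_r+1)\,O(N^{-3/2})$ both for $s=h$ and for $s=\bar h$, and these two values differ by $(y_r+1)(z_r+1)\,O(RN^{-5/2})$. Changing one factor at a time gives
\[
 |F(h,h)-F(\bar h,h)|\;=\;O\left(R^{2k}\,N^{-3(2k+1)/2}\,\frac RN\right).
\]
Summing over the at most $(R+1)^k$ vectors $h$, we obtain
\begin{equation}\label{eq.compare}
 \sum_{h\in[0,R]^k}|F(h,h)-F(\bar h,h)|\;=\;O\left(R^{3k+1}N^{-3k-5/2}\right)
 \;=\;O\left(N^{-3(k+1)/2}\,\frac{(\log N)^{3k+1}}{\sqrt N}\right).
\end{equation}

\medskip\noindent
\emph{Step 3: Discarding large heights.}
The events defining $F(h,h)$ are disjoint for distinct $h$. For each fixed $s$, so are those defining $F(s,h)$. If $h\notin[0,R]^k$, each of these events forces the walk above $R$. By Hoeffding's inequality \cite{hoeffding}, the walk is above $R$ at time $n$ with probability at most $e^{-R^2/2n}$. So the terms with $h\notin[0,R]^k$ contribute at most $2^k\cdot2Ne^{-(\log N)^2/4}$ to each of (\ref{eq.diag}) and (\ref{eq.frozen}). This is smaller than any power of $N$.

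\medskip
Combining the three steps, the probability in (\ref{eq.diag}) equals
\[
 \frac{c(d_0)\cdots c(d_k)}{2^k\,c(N)}\left(1+O\left(\frac{(\log N)^{3k+1}}{\sqrt N}\right)\right),
\]
and (\ref{eq.stirling}) completes the proof.
\end{proof}

\section{The Lower Right Corner}

\begin{proof}[Proof of Theorem \ref{thm-corner}]
(a) We use induction on $k$, the case $k=0$ being trivial. Let $q_1=(-a,b)$. Apply (\ref{eq.count}) with $i=N+1-a$, $j=b$ and $T=\{v_2-q_1,\ldots,v_k-q_1\}$. Writing $M=N+1-a-b+h$, we find that the required probability is
\[
 \sum_{h=0}^{\min\{a,b\}-1}B(b-1,h)\,B(a-1,h)\,\frac{C_M}{C_N}\,P_M(T\subset G(\tau)).
\]
Here $C_M/C_N=4^{M-N}(1+O(1/N))$, and the induction hypothesis applies to the last factor.

\smallskip\noindent
(b) It suffices to treat $\Lambda=Q\cap([-L,-1]\times[1,L])$ for a positive integer $L$. Fix a sequence $\mathbf q=(q_1,\ldots,q_L)$ with $q_m=(-a_m,b_m)\in Q$, and let $v_m$ be its partial sums. Let $E_N(\mathbf q)$ be the set of Dyck paths $\tau_0$ of size $N$ that can be decomposed as
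\[
 \tau_{m-1}\;=\;\alpha_m\,U\tau_mD\,\beta_m\qquad(m=1,\ldots,L),
\]
where $\alpha_m,\tau_m,\beta_m$ are Dyck paths, $\alpha_m$ has size $b_m-1$, and $\beta_m$ has size $a_m-1$. The paths $\alpha_m$, $\beta_m$ and $\tau_L$ can be chosen freely, so
\[
 P_N(E_N(\mathbf q))\;=\;\frac{C_{N-\sum_m(a_m+b_m-1)}}{C_N}\prod_{m=1}^LC_{a_m-1}C_{b_m-1}
 \;\longrightarrow\;\prod_{m=1}^L\mu(q_m).
\]

Now restrict $\mathbf q$ to a finite set and let $N$ be large. The events $E_N(\mathbf q)$ are then disjoint, because the arch enclosing $\tau_m$ is the only arch of height $0$ in $\tau_{m-1}$ that spans more than half of its steps. Moreover, on $E_N(\mathbf q)$,
\begin{equation}\label{eq.box}
 G(\tau_0)\cap\Lambda\;=\;\{v_1,\ldots,v_L\}\cap\Lambda .
\end{equation}
To see this, note that the points of $\tau_{m-1}$ coming from $\alpha_m$ occupy its first $b_m-1$ positions, and those coming from $\beta_m$ take its largest $a_m-1$ values. For large $N$ they therefore contribute nothing to $\Lambda$. By Lemma \ref{lem-arch}, the rest of $G(\tau_{m-1})$ is $\{q_m\}\cup(q_m+G(\tau_m))$. After $L$ iterations we are left with $v_L+G(\tau_L)$, which misses $\Lambda$. This proves (\ref{eq.box}).

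We also have $W\cap\Lambda=\{V_1,\ldots,V_L\}\cap\Lambda$. Letting the finite set of sequences $\mathbf q$ increase to $Q^L$, we conclude that
\[
 \liminf_{N\to\infty}P_N(G(\sigma)\cap\Lambda=T)\;\ge\;\Pr(W\cap\Lambda=T)\qquad\hbox{for every }T\subset\Lambda .
\]
There are finitely many $T$, and the probabilities on each side sum to $1$. Hence they converge. Each coordinate of $V_1$ has absolute value $a$ with probability $c(a-1)/2$, so its mean is infinite by (\ref{eq.stirling}).

\smallskip\noindent
(c) Condition on $\sigma_i=j$ and also on the height $h$ of the arch. By Lemma \ref{lem-arch}, the set in question is $G(\tau)\cap\Lambda$, where $\tau$ is uniform on $S_{i-j+h}(312)$. Its law given only $\sigma_i=j$ is therefore a mixture of the laws in part (b), all with sizes at least $i-j$. So (c) follows from (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Atapour and N.~Madras.
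\newblock Large deviations and ratio limit theorems for pattern-avoiding permutations.
\newblock {\em Combin. Probab. Comput.}, 23, 2014.

\bibitem{EP}
S.~Elizalde and I.~Pak.
\newblock Bijections for refined restricted permutations.
\newblock {\em J. Combin. Theory Ser. A}, 105:207--219, 2004.

\bibitem{hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HRS}
C.~Hoffman, D.~Rizzolo, and E.~Slivken.
\newblock Pattern-avoiding permutations and Brownian excursion, Part I: Shapes and fluctuations.
\newblock {\em Random Structures Algorithms}, 50:394--419, 2017. arXiv:1406.5156.

\bibitem{kac}
M.~Kac.
\newblock Random walk and the theory of Brownian motion.
\newblock {\em Amer. Math. Monthly}, 54:369--391, 1947.

\bibitem{knuth}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming, Volume 1}, Section 2.2.1.
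\newblock Addison-Wesley, Reading MA, 1968.

\bibitem{KS}
D.~Kroes and S.~Spiro.
\newblock Random graphs induced by Catalan pairs.
\newblock arXiv:1902.08876, 2019.

\bibitem{MP}
N.~Madras and L.~Pehlivan.
\newblock Structure of random 312-avoiding permutations.
\newblock {\em Random Structures Algorithms}, 49:599--631, 2016. arXiv:1401.6230.

\bibitem{miner}
S.~Miner and I.~Pak.
\newblock The shape of random pattern-avoiding permutations.
\newblock {\em Adv. Appl. Math.}, 55:86--130, 2014.

\bibitem{PR}
J.~Park and D.~Rizzolo.
\newblock A Galton--Watson tree approach to local limits of permutations avoiding a pattern of length three.
\newblock arXiv:2401.01957, 2024.

\bibitem{pinsky}
R.~G. Pinsky.
\newblock The infinite limit of random permutations avoiding patterns of length three.
\newblock {\em Combin. Probab. Comput.}, 29:137--152, 2020. arXiv:1806.07669.

\end{thebibliography}
\end{document}
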